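\documentclass[11pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\aA}{\mathbf{A}}
\newcommand{\aB}{\mathbf{B}}
\newcommand{\aF}{\mathbf{F}}
\newcommand{\aP}{\mathbf{P}}
\newcommand{\rH}{\mathbb{H}}
\newcommand{\rK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title{Loop conditions on two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite idempotent algebra is non-trivial precisely when it satisfies the \emph{Siggers identity} $s(x,y,z,x)\approx s(y,x,y,z)$. For infinite algebras this criterion fails, and no other identity of this shape can replace it. Ol\v{s}\'{a}k found a substitute in the form of a $6$-ary term, and asked whether there is always a $4$-ary term with $e(y,y,x,x)\approx e(y,x,y,x)\approx e(x,x,x,y)$.

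We answer this question affirmatively: every non-trivial idempotent algebra has a term which satisfies the Siggers identity whenever two of its three variables coincide. More generally, the identity associated with any finite strongly connected digraph of algebraic length~$1$ can be satisfied under all two-valued substitutions at once. It follows that non-trivial idempotent algebras have weak $k$-edge terms for all $k\geq 3$, and that they are characterised by one $4$-ary or by two ternary terms, which is optimal already for finite algebras. The proof rests on a loop lemma for infinite digraphs which produces an edge that is a loop in several quotients simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-trivial idempotent algebras}
Many structural properties of an algebra are governed by the identities which its term operations satisfy. The least one can ask is that they satisfy some identities which projections cannot satisfy; the algebra is then called \emph{non-trivial}. Taylor~\cite{Taylor} proved that an idempotent algebra is non-trivial if and only if it has what is now called a \emph{Taylor term}. The arity of this term depends on the algebra. It is therefore natural to look for one fixed set of identities, as small as possible, which detects non-triviality.

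For finite algebras this search has been completed. Siggers~\cite{Siggers} found a $6$-ary identity with this property, and Kearnes, Markovi\'{c} and McKenzie~\cite{KMM} reduced it to
\begin{equation}\label{eq:siggers}
s(x,y,z,x)\approx s(y,x,y,z)\;.
\end{equation}
They also showed that two ternary terms suffice, and that both results are optimal among idempotent linear conditions: a single symbol needs arity at least~$4$, and if all arities are at most~$3$, then two ternary symbols are needed.

Without finiteness, it was a surprise that a fixed set of identities exists at all. Ol\v{s}\'{a}k~\cite{Olsak-weakest} proved that every non-trivial idempotent algebra has a term with
\begin{equation}\label{eq:olsak}
o(x,y,y,y,x,x)\approx o(y,x,y,x,y,x)\approx o(y,y,x,x,x,y)\;.
\end{equation}
He asked~\cite[Open problem~7.1]{Olsak-weakest} whether this can be improved to the identities
\begin{equation}\label{eq:edge}
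e(y,y,x,x)\approx e(y,x,y,x)\approx e(x,x,x,y)\;,
\end{equation}
noting that they follow from~\eqref{eq:siggers}, from a ternary weak near unanimity term, and from a Mal'cev term. Since~\eqref{eq:edge} weakens the identities of a $3$-edge term~\cite{BIMMVW}, we call $e$ a \emph{weak $3$-edge term}. To our knowledge the question has remained open, and no characterisation by a single term of arity below~$6$ was known.

\subsection{Loop conditions for digraphs}
An identity $f(u_1,\ldots,u_n)\approx f(v_1,\ldots,v_n)$ between two lists of variables can be drawn as the digraph with edges $u_i\to v_i$. An algebra satisfies it if and only if the digraph generated by these edges in the free algebra has a loop; hence the name \emph{loop condition}~\cite{Olsak-loop}. By the loop lemma of Barto, Kozik and Niven~\cite{BKN,BK}, a finite non-trivial idempotent algebra satisfies the loop condition of every smooth digraph of algebraic length~$1$. For arbitrary algebras, all non-trivial loop conditions whose digraph is strongly connected of algebraic length~$1$ are equivalent to~\eqref{eq:siggers}~\cite{Olsak-strong}. However, Kazda~\cite{Kazda} constructed a non-trivial idempotent algebra which satisfies none of them, and indeed no non-trivial identity of this shape.

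\subsection{Loop conditions of finite width}
Both~\eqref{eq:olsak} and~\eqref{eq:edge} equate three, rather than two, substitution instances of one term. Gillibert, Jonu\v{s}as and Pinsker~\cite{GJP} studied such \emph{loop conditions of width $m$} in general, and characterised them by constant tuples in invariant $m$-ary relations. They obtained a condition of width~$3$ from a Taylor term $t$ by evaluating the threefold composition $t\star t\star t$ in three ways. Their key observation is that, by idempotency, one and the same expression can be placed at different depths of the composition. They then lowered the number of variables by primitive positive constructions, which work in all algebras.

Constructions of the latter kind cannot lead to~\eqref{eq:edge}: we shall see that without idempotency, \eqref{eq:olsak} does not imply~\eqref{eq:edge}. It is the first half of their argument, the shift in depth, which has to be taken further.

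\subsection{Identifying variables}
The digraph of~\eqref{eq:siggers} has three vertices, and there are three ways of identifying two of them. Each way gives an identity in two variables which is trivial when taken alone, so that Kazda's theorem does not apply to it. Two of the three together are just~\eqref{eq:edge}, up to the order of the arguments. This suggests a stronger form of Ol\v{s}\'{a}k's question: is there always one term which satisfies all three? The same can be asked for the loop condition of any other digraph.

\subsection{Summary of the results and the method}
Our main result is that for every finite strongly connected digraph of algebraic length~$1$, every non-trivial idempotent algebra has a term which satisfies the associated identity under all substitutions with at most two values (Theorem~\ref{thm:two}). For a clique, one may even allow all non-injective substitutions (Corollary~\ref{cor:clique}).

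In particular, the answer to Ol\v{s}\'{a}k's question is positive, and the two optimal characterisations of~\cite{KMM}, by one $4$-ary and by two ternary terms, have counterparts for arbitrary idempotent algebras (Theorem~\ref{thm:main}). We also obtain weak $k$-edge terms for every $k\geq 3$. These differ from $k$-ary weak near unanimity terms by one additional argument; the latter exist for some $k$ in the finite case~\cite{MM}, but for no $k$ in $(\Z;x-y+z)$. Finally, we determine all loop conditions of width~$3$ in two variables which hold in every non-trivial idempotent algebra (Corollary~\ref{cor:width3}).

Following~\cite{GJP}, we translate the identities into the existence of a loop in a generated relation, in our case a digraph on a product of free algebras. We find this loop one factor at a time. Given an edge which is a loop in all factors but one, we compose the Taylor term along a single branch, use idempotency to shift the composition by one level, and repair the remaining factor with one Taylor identity. This does not yet give a loop, but it gives exactly the input required by Ol\v{s}\'{a}k's \emph{local loop lemma}~\cite{Olsak-local}, which we use as a black box. Two further devices are borrowed from Ol\v{s}\'{a}k: securing one identity first and the next one by a loop lemma~\cite{Olsak-weakest}, and passing to relational powers in order to obtain short cycles~\cite{Olsak-local}. The new ingredients are the notion of a \emph{branching} map and the construction in Lemma~\ref{lem:key}.

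\section{Preliminaries}

Algebras are denoted by bold letters, and their domains by the same letters in plain font. We write $[n]$ for $\{1,\ldots,n\}$. Operations are applied to tuples componentwise.

\subsection{Identities}
An algebra $\aA$ \emph{satisfies} a set of identities if term operations of $\aA$ can be assigned to the function symbols so that all identities become true. The set is \emph{trivial} if this can be achieved by projections on a two-element set, and $\aA$ is \emph{non-trivial} if it satisfies some non-trivial set of identities. We call $\aA$ \emph{idempotent} if $f(a,\ldots,a)=a$ for all its term operations $f$ and all $a\in A$.

An $n$-ary term $t$ of an idempotent algebra is a \emph{Taylor term} if for every $j\in[n]$ it satisfies an identity
\begin{equation}\label{eq:taylor}
t(x_{j,1},\ldots,x_{j,n})\approx t(y_{j,1},\ldots,y_{j,n})
\end{equation}
in the variables $x,y$ with $x_{j,j}=x$ and $y_{j,j}=y$. A \emph{Taylor algebra} is an idempotent algebra with a Taylor term. By~\cite{Taylor}, the Taylor algebras are precisely the non-trivial idempotent algebras. Our results transfer to any variety with an idempotent Taylor term, by applying them to the idempotent term operations of its countably generated free algebra.

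Given $\aA$ and a set $X$ of variables, $\aF(X)$ denotes the free algebra over $X$ in the variety generated by $\aA$. Two terms over $X$ are equal in $\aF(X)$ if and only if they induce the same operation on $A$. For $f$ of arity $p$ and $g$ of arity $q$, we write $f\star g$ for the operation $f(g(z_{1,1},\ldots,z_{1,q}),\ldots,g(z_{p,1},\ldots,z_{p,q}))$.

\subsection{Digraphs}
A \emph{digraph} on a non-empty set $B$ is a relation $G\subseteq B^2$; we write $u\to v$ for $(u,v)\in G$. A \emph{walk} of length $k$ is a sequence $v_0\to v_1\to\cdots\to v_k$. It is \emph{closed} if $v_0=v_k$, and a \emph{loop} is a closed walk of length~$1$. For $d\geq 1$, the edges of $G^{\circ d}$ are the pairs $(u,v)$ joined by a walk of length $d$ in $G$. An algebra $\aB$ \emph{preserves} $G$ if $G$ is a subuniverse of $\aB^2$. In that case, a term operation applied to walks of equal length yields a walk, and $\aB$ preserves every $G^{\circ d}$.

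We call $G$ \emph{primitive} if for all $u,v\in B$ there are walks from $u$ to $v$ of every sufficiently large length. It is well known that this is the same as being strongly connected and of \emph{algebraic length~$1$}; for a strongly connected digraph, the latter means that the lengths of its closed walks have greatest common divisor~$1$. The \emph{clique} $\rK_k$ is the digraph on $[k]$ given by $\neq$. It is primitive for $k\geq 3$.

\subsection{Loop conditions}
A \emph{loop condition of width $m$} is a set $L$ of identities
\[
f(x_{1,1},\ldots,x_{1,n})\approx\cdots\approx f(x_{m,1},\ldots,x_{m,n})\;.
\]
Its relation $R_L$ consists of the $n$ tuples $(x_{1,i},\ldots,x_{m,i})$. The condition is trivial if and only if one of them is constant. If $\aA$ satisfies $L$ and preserves a relation $R\subseteq A^m$ into which $R_L$ maps homomorphically, then applying $f$ to the image of $R_L$ produces a constant tuple in $R$ (cf.~\cite[Proposition~3.2]{GJP}).

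We use the following two theorems. The second one serves only to show that our results are sharp.

\begin{thm}[Ol\v{s}\'{a}k {\cite[Theorem~3.1]{Olsak-local}}]\label{thm:local}
Let $t$ be an $n$-ary idempotent operation on a set $B$, and let $G$ be a strongly connected digraph on $B$ which is preserved by $t$ and has closed walks of all lengths greater than~$1$. Suppose that for every $j\in[n]$ there are $\beta_1,\ldots,\beta_n\in B$ such that $\beta_j\to t(\beta_1,\ldots,\beta_n)$. Then $G$ has a loop.
\end{thm}

\begin{thm}[Kazda \cite{Kazda}]\label{thm:kazda}
There is a Taylor algebra which satisfies no non-trivial loop condition of width~$2$.
\end{thm}

\section{A simultaneous loop lemma}

In this section we show that a primitive digraph preserved by a Taylor algebra has an edge whose ends are identified by each of finitely many given homomorphisms, provided that these homomorphisms have the following property.

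\begin{definition}\label{def:branching}
Let $G$ be a digraph on $B$, and let $\lambda$ be a map from $B$ onto a set $P$. We refer to $\lambda(v)$ as the \emph{label} of $v$. The map $\lambda$ is \emph{branching} for $G$ if there are $s\geq 0$, $v_0\in B$, and $\ell_1,\ldots,\ell_s\in P$ such that for every $c\in P$ there is a walk
\[
v_0\to v_1\to\cdots\to v_s\to v_{s+1}
\]
with $\lambda(v_k)=\ell_k$ for all $k\in[s]$ and $\lambda(v_{s+1})=c$.
\end{definition}

Thus the vertices $v_1,\ldots,v_s$ may depend on $c$, but their labels may not.

\begin{lem}\label{lem:power}
If $G$ is primitive and $\lambda$ is branching for $G$, then the same holds for $G^{\circ d}$, for all $d\geq 1$.
\end{lem}
\begin{proof}
Primitivity of $G^{\circ d}$ is immediate. Since $G$ has walks of all large lengths ending in $v_0$, we may prepend one fixed walk to all the walks in Definition~\ref{def:branching} so that their length becomes a multiple of $d$. Keeping every $d$-th vertex, we obtain walks in $G^{\circ d}$ as required.
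\end{proof}

For the next lemma we need to compose a term along one of its arguments.

\begin{notation}\label{not:comb}
Let $t$ be an $n$-ary term, fix $j\in[n]$, and set $I:=[n]\setminus\{j\}$. For a tuple $z=(z_i)_{i\in I}$ and an element $w$ of an algebra, we write
\[
\langle z;w\rangle:=t(z_1,\ldots,z_{j-1},w,z_{j+1},\ldots,z_n)\;.
\]
For tuples $z^1,\ldots,z^h$ indexed by $I$, where $h\geq 2$, we set
\[
\langle z^1,\ldots,z^h;w\rangle:=\langle z^1;\langle z^2,\ldots,z^h;w\rangle\rangle\;.
\]
The constant tuple indexed by $I$ with value $w$ is denoted by $\overline{w}$.
\end{notation}

All these expressions are terms, so they commute with homomorphisms. If $t$ is idempotent, then $\langle\overline{w};w\rangle=w$, and hence
\begin{equation}\label{eq:shift}
\langle z^1,\ldots,z^h;w\rangle=\langle z^1,\ldots,z^h,\overline{w};w\rangle\;.
\end{equation}

\begin{lem}\label{lem:key}
Let $\aB$ be a Taylor algebra with an $n$-ary Taylor term $t$, and let $G$ be a primitive digraph preserved by $\aB$. Let $\lambda$ be a homomorphism from $\aB$ onto an algebra $\aP$ which is branching for $G$, and let $\theta$ be a congruence of $\aB$ such that $\theta\cap\ker\lambda$ is the equality relation. Suppose that $G$ has an edge $a\to b$ with $(a,b)\in\theta$. Then for every $j\in[n]$ there are $\beta_1,\ldots,\beta_n\in B$ such that $\beta_j\to t(\beta_1,\ldots,\beta_n)$.
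\end{lem}
\begin{proof}
Fix $j\in[n]$, and use Notation~\ref{not:comb} for this $j$. Let $(a_1,\ldots,a_n)$ and $(b_1,\ldots,b_n)$ be obtained from $(x_{j,1},\ldots,x_{j,n})$ and $(y_{j,1},\ldots,y_{j,n})$ in~\eqref{eq:taylor} by substituting $a$ for $x$ and $b$ for $y$. Then $a_j=a$ and $b_j=b$. Since $\aP$ satisfies~\eqref{eq:taylor}, every map $\varphi\colon\{a,b\}\to P$ has the property that
\begin{equation}\label{eq:swap}
t(\varphi(a_1),\ldots,\varphi(a_n))=t(\varphi(b_1),\ldots,\varphi(b_n))\;.
\end{equation}

For $h\geq 1$, let $W$ be the set of all walks of length $h+1$ which start in $a$. We number their vertices backwards, writing a walk $p\in W$ as
\[
a=p(h+1)\to p(h)\to\cdots\to p(1)\to p(0)\;.
\]
Since $\aB$ is idempotent and preserves $G$, the set $W$ is a subuniverse of $\aB^{h+2}$. We fix $h$ so large that the following hold.
\begin{enumerate}[label=(\roman*)]
\item There are $p_a,p_b\in W$ with $p_a(0)=a$ and $p_b(0)=b$.
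\item There are $\ell_1,\ldots,\ell_h\in P$ and, for each $c\in P$, a walk $q_c\in W$ such that $\lambda(q_c(k))=\ell_k$ for all $k\in[h]$ and $\lambda(q_c(0))=c$.
\end{enumerate}
Item~(i) holds for all large $h$ by primitivity. So does~(ii): follow one fixed walk of length $h-s$ from $a$ to the vertex $v_0$ of Definition~\ref{def:branching}, and continue with the walks given there.

We now define, in this order, tuples of labels $m^k\in P^I$, tuples of walks $u^k\in W^I$, and walks $g_i\in W$. For $k\in[h]$ and $i\in I$, set
\begin{align*}
m^k_i&:=\langle\overline{\ell_k},\ldots,\overline{\ell_k};\lambda(p_{b_i}(k))\rangle\qquad\text{(with $h$ copies of $\overline{\ell_k}$)}\;,\\
u^k_i&:=q_{m^k_i}\;,\\
g_i&:=\langle u^1,\ldots,u^h;p_{b_i}\rangle\;.
\end{align*}
For $0\leq r\leq h+1$, we write $u^k(r)$ and $g(r)$ for the tuples $(u^k_i(r))_{i\in I}$ and $(g_i(r))_{i\in I}$ in $B^I$. By~(ii), every walk occurring in $u^1,\ldots,u^h$ has the label $\ell_k$ at position $k\in[h]$. Therefore
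\[
\lambda(g_i(k))=\langle\overline{\ell_k},\ldots,\overline{\ell_k};\lambda(p_{b_i}(k))\rangle=m^k_i\;.
\]
Again by~(ii), $\lambda(u^k_i(0))=m^k_i$. Hence the two unary polynomial operations
\[
Y(w):=\langle g(1),\ldots,g(h);w\rangle\qquad\text{and}\qquad Z(w):=\langle u^1(0),\ldots,u^h(0);w\rangle
\]
of $\aB$ produce the same labels: for all $w\in B$,
\begin{equation}\label{eq:labels}
\lambda(Y(w))=\lambda(Z(w))=\langle m^1,\ldots,m^h;\lambda(w)\rangle=:\varphi(w)\;.
\end{equation}
Moreover, by~(i) we have $g_i(0)=Z(b_i)$ for all $i\in I$.

Next we shift $Y(a)$ by one level. We have $g(h+1)=\overline{a}$, the edges $g_i(k)\to g_i(k-1)$ for all $i\in I$ and $k\in[h+1]$, and the edge $a\to b$. Using~\eqref{eq:shift} and the fact that $G$ is preserved, we obtain
\begin{equation}\label{eq:edgeY}
Y(a)=\langle g(1),\ldots,g(h),g(h+1);a\rangle\;\to\;\langle g(0),g(1),\ldots,g(h);b\rangle=\langle g(0);Y(b)\rangle\;.
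\end{equation}
Define
\[
\beta_j:=Y(a_j),\quad\gamma_j:=Y(b_j),\qquad\text{and}\qquad\beta_i:=Z(a_i),\quad\gamma_i:=Z(b_i)\quad\text{for } i\in I\;.
\]
Then~\eqref{eq:edgeY} states that $\beta_j\to t(\gamma_1,\ldots,\gamma_n)$, and it only remains to verify that
\[
t(\beta_1,\ldots,\beta_n)=t(\gamma_1,\ldots,\gamma_n)\;.
\]
For all $i\in[n]$ we have $a_i,b_i\in\{a,b\}$, and so $(a_i,b_i)\in\theta$. Polynomial operations preserve $\theta$, whence $(\beta_i,\gamma_i)\in\theta$, and the two sides are $\theta$-related. By~\eqref{eq:labels}, we have $\lambda(\beta_i)=\varphi(a_i)$ and $\lambda(\gamma_i)=\varphi(b_i)$ for all $i\in[n]$, so the two sides have the same label by~\eqref{eq:swap}. Since $\theta\cap\ker\lambda$ is the equality relation, they are equal.
\end{proof}

Combining this with Theorem~\ref{thm:local}, we can add one homomorphism at a time.

\begin{thm}\label{thm:simultaneous}
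Let $\aB$ be a Taylor algebra, and let $G$ be a primitive digraph preserved by $\aB$. Let $\lambda_1,\ldots,\lambda_r$ be homomorphisms from $\aB$ onto algebras $\aP_1,\ldots,\aP_r$, each of which is branching for $G$. Then $G$ has an edge $a\to b$ such that $\lambda_k(a)=\lambda_k(b)$ for all $k\in[r]$.
\end{thm}
\begin{proof}
We use induction on $r$, for all $\aB$ and $G$ at once. For $r=0$ any edge will do. Let $r\geq 1$. The image of $G$ under the homomorphism $(\lambda_1,\ldots,\lambda_r)$ is a primitive digraph preserved by the image of $\aB$. The projections are branching for it, since walks are mapped to walks, and its loops come from edges of the desired kind. We may therefore assume that $\aB$ is a subalgebra of $\aP_1\times\cdots\times\aP_r$ and that the $\lambda_k$ are the projections, and we have to show that $G$ has a loop.

Suppose it has none. By primitivity, there is a largest $d\geq 1$ such that $G$ has no closed walk of length $d$. Then $G^{\circ d}$ has no loop, but it has closed walks of all lengths greater than~$1$. By Lemma~\ref{lem:power}, it is primitive and all $\lambda_k$ are branching for it. Let $\theta$ be the intersection of the kernels of $\lambda_1,\ldots,\lambda_{r-1}$, with $\theta=B^2$ if $r=1$. By the induction hypothesis, $G^{\circ d}$ has an edge $(a,b)\in\theta$. Since $\theta\cap\ker\lambda_r$ is the equality relation, Lemma~\ref{lem:key} applies to $G^{\circ d}$, $\lambda_r$, and $\theta$. Hence $G^{\circ d}$ and any Taylor term of $\aB$ meet all assumptions of Theorem~\ref{thm:local}, and $G^{\circ d}$ has a loop; a contradiction.
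\end{proof}

\section{Optimal identities for idempotent algebras}

We now apply Theorem~\ref{thm:simultaneous} to free algebras.

\begin{definition}
Let $\rH$ be a finite digraph with vertex set $V$ and edges $(u_1,v_1),\ldots,(u_n,v_n)$, where $n\geq 1$. A \emph{labelling} of $\rH$ is a map $\pi$ from $V$ onto a set of variables; it is \emph{two-valued} if it takes at most two values. For a set $\Pi$ of labellings, $L_\rH(\Pi)$ denotes the set of identities
\[
f(\pi(u_1),\ldots,\pi(u_n))\approx f(\pi(v_1),\ldots,\pi(v_n))\;,\qquad\pi\in\Pi\;,
\]
all of which use the same $n$-ary symbol $f$.
\end{definition}

Up to renaming variables there are only finitely many labellings, so we may always take $\Pi$ to be finite. An injective labelling gives the usual loop condition of $\rH$.

\begin{prop}\label{prop:branching}
Let $\rH$ be a finite primitive digraph, and let $\Pi$ be a set of labellings which are branching for $\rH$. Then every Taylor algebra satisfies $L_\rH(\Pi)$.
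\end{prop}
\begin{proof}
Let $\aA$ be a Taylor algebra, and write $\Pi=\{\pi_1,\ldots,\pi_r\}$, where $\pi_k$ maps $V$ onto $X_k$. For $v\in V$ set $\hat v:=(\pi_1(v),\ldots,\pi_r(v))$. Let $\aB$ be the subalgebra of $\aF(X_1)\times\cdots\times\aF(X_r)$ generated by the elements $\hat v$, and let $G$ be the subuniverse of $\aB^2$ generated by the pairs $(\hat u_i,\hat v_i)$, $i\in[n]$. Then $\aB$ is a Taylor algebra, and the $k$-th projection $\lambda_k$ maps it onto $\aF(X_k)$.

We claim that $G$ is primitive. Choose $K$ such that any two vertices of $\rH$ are joined by walks of every length at least $K$. Enumerate $V=\{w_1,\ldots,w_p\}$, and let $c=g(\hat w_1,\ldots,\hat w_p)$ and $c'=g'(\hat w_1,\ldots,\hat w_p)$ be elements of $B$, where $g,g'$ are terms. By idempotency, $g\star g'$ takes the value $c$ if we put $z_{i,i'}:=\hat w_i$ for all $i,i'\in[p]$, and the value $c'$ if we put $z_{i,i'}:=\hat w_{i'}$. Applying $g\star g'$ to walks from $\hat w_i$ to $\hat w_{i'}$, we obtain walks from $c$ to $c'$ of every length at least $K$.

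Next, each $\lambda_k$ is branching for $G$. Since $\pi_k$ is branching for $\rH$, there is for every $x\in X_k$ a walk in $G$ whose last label under $\lambda_k$ is $x$, such that the length, the first vertex, and all other labels of this walk do not depend on $x$. Any $c\in F(X_k)$ is given by a term over $X_k$. Applying that term to these walks yields a walk with last label $c$, and by idempotency the first vertex and the other labels stay the same.

By Theorem~\ref{thm:simultaneous}, $G$ has a loop. Thus there is an $n$-ary term $f$ with $f(\hat u_1,\ldots,\hat u_n)=f(\hat v_1,\ldots,\hat v_n)$. The $k$-th component of this equation holds in $\aF(X_k)$, and so $f$ satisfies the identity of $\pi_k$ in $\aA$.
\end{proof}

With two variables, the assumption on the labellings comes for free.

\begin{lem}\label{lem:two}
Every two-valued labelling $\pi$ of a finite primitive digraph is branching.
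\end{lem}
\begin{proof}
If $\pi$ is constant, any edge will do. Otherwise, pick a vertex $v_0$ and two vertices with different labels. By primitivity, there are walks of equal length from $v_0$ to these two vertices. Cut both walks at the first position where their labels differ. The resulting walks have the same labels except at the last position, where they show both values of $\pi$.
\end{proof}

\begin{thm}\label{thm:two}
Let $\rH$ be a finite strongly connected digraph with at least one edge, and let $\Pi$ be the set of its two-valued labellings. Then all Taylor algebras satisfy $L_\rH(\Pi)$ if and only if $\rH$ has algebraic length~$1$.
\end{thm}
\begin{proof}
If $\rH$ has algebraic length~$1$, apply Lemma~\ref{lem:two} and Proposition~\ref{prop:branching}. Otherwise, there are a prime $p$ and a partition $(V_i)_{i\in\Z_p}$ of $V$ such that all edges starting in $V_i$ end in $V_{i+1}$. The term operations of the Taylor algebra $(\Z_p;x-y+z)$ are linear combinations whose coefficients add up to~$1$. Suppose one of them satisfies $L_\rH(\Pi)$, and let $c_i$ be the sum of its coefficients at the edges starting in $V_i$. The labelling which separates $V_i$ from its complement gives $c_i=c_{i-1}$. Hence $1=pc_0=0$, a contradiction.
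\end{proof}

For cliques we can say exactly which substitutions are admissible, for any number of variables.

\begin{cor}\label{cor:clique}
Let $k\geq 3$, and let $\Pi$ be a set of labellings of $\rK_k$. Then all Taylor algebras satisfy $L_{\rK_k}(\Pi)$ if and only if no member of $\Pi$ is injective.
\end{cor}
\begin{proof}
If $\pi(u)=\pi(u')$ for distinct $u,u'$, then every label occurs at an out-neighbour of $u$. So non-injective labellings are branching, and Proposition~\ref{prop:branching} applies. An injective labelling gives a non-trivial loop condition of width~$2$, which is excluded by Theorem~\ref{thm:kazda}.
\end{proof}

Loop conditions of larger width are reached as follows. Given a loop condition $L$ of width $m\geq 2$, its \emph{shift digraph} has an edge
\[
(r_1,\ldots,r_{m-1})\to(r_2,\ldots,r_m)
\]
for each $(r_1,\ldots,r_m)\in R_L$, and its vertices are the ends of these edges.

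\begin{cor}\label{cor:shift}
Let $L$ be a loop condition of any width in two variables. If the shift digraph of $L$ has a primitive subdigraph, then every Taylor algebra satisfies $L$.
\end{cor}
\begin{proof}
Let $\rH$ be such a subdigraph. For $i\in[m-1]$, let $\pi_i$ label each vertex by its $i$-th entry. The identity of $\pi_i$ equates the $i$-th and the $(i+1)$-st expression of $L$, restricted to the arguments which correspond to edges of $\rH$. By Theorem~\ref{thm:two}, one term satisfies all these identities. Adding dummy arguments for the remaining tuples of $R_L$, and for repeated ones, gives a term satisfying $L$.
\end{proof}

For $k\geq 3$, a \emph{weak $k$-edge term} is a $(k+1)$-ary term satisfying the loop condition
\begin{align*}
e(y,y,x,x,\ldots,x)\approx e(y,x,y,x,\ldots,x)&\approx e(x,x,x,y,x,\ldots,x)\\
&\approx\cdots\approx e(x,\ldots,x,y)
\end{align*}
of width $k$. We can now give the promised characterisations.

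\begin{thm}\label{thm:main}
Let $\aA$ be an idempotent algebra. The following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\aA$ is non-trivial;
\item $\aA$ has a term $s$ such that $s(x,y,z,x)=s(y,x,y,z)$ for all $x,y,z\in A$ which are not pairwise distinct;
\item $\aA$ has a term $e$ with $e(y,y,x,x)\approx e(y,x,y,x)\approx e(x,x,x,y)$;
\item $\aA$ has a weak $k$-edge term for every $k\geq 3$;
\item $\aA$ has terms $p,q$ with $q(y,x,x)\approx q(x,x,y)\approx p(x,y,y)$ and $p(x,y,x)\approx q(x,y,x)$.
\end{enumerate}
\end{thm}
\begin{proof}
The digraph of~\eqref{eq:siggers} consists of the cycles $x\to y\to x$ and $x\to z\to y\to x$, and is therefore primitive. Hence~(a) implies~(b) by Theorem~\ref{thm:two}.

Assume~(b). Identifying $z$ with $x$, $z$ with $y$, and $y$ with $x$, and renaming variables, we get
\[
s(y,x,y,x)\approx s(x,y,x,x)\approx s(y,x,x,y)\qquad\text{and}\qquad s(x,x,y,x)\approx s(x,x,x,y)\;.
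\]
So $e(x_1,x_2,x_3,x_4):=s(x_1,x_4,x_2,x_3)$ satisfies~(c), and in addition $e(x,y,x,x)\approx e(x,x,y,x)$.

Given~(c), the terms $p(x,y,z):=e(z,y,x,x)$ and $q(x,y,z):=e(x,y,x,z)$ satisfy~(e). The identities in~(e) are non-trivial: among projections, the first one forces $q$ to be the second projection, the next one forces $p$ to be the first, and then the last one fails. Thus~(e) implies~(a).

Since~(d) contains~(c), it remains to derive~(d) from~(a). Write $0$ for $x$ and $1$ for $y$. After moving the second expression of the weak $k$-edge condition to the end, its relation consists of the $k$ unit vectors and the tuple $(1,0,\ldots,0,1)$. The vertices of the shift digraph are the zero vector $\mathbf{0}$ and the unit vectors $\varepsilon_1,\ldots,\varepsilon_{k-1}$ of length $k-1$. Its edges are
\[
\mathbf{0}\to\varepsilon_{k-1}\to\cdots\to\varepsilon_1\to\mathbf{0}\qquad\text{and}\qquad\varepsilon_1\to\varepsilon_{k-1}\;.
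\]
It is strongly connected and has cycles of lengths $k$ and $k-1$, so Corollary~\ref{cor:shift} applies.
\end{proof}

In width~$3$ and two variables, nothing beyond~\eqref{eq:edge} is possible. We again write the variables as $0$ and $1$, and call the number of ones in a tuple its \emph{weight}.

\begin{cor}\label{cor:width3}
Let $L$ be a non-trivial loop condition of width~$3$ in two variables. The following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item every Taylor algebra satisfies $L$;
\item the two-element majority algebra and $(\Z_3;x-y+z)$ satisfy $L$;
\item $R_L$ contains all tuples of weight~$1$ and some tuple of weight~$2$, or vice versa.
\end{enumerate}
\end{cor}
\begin{proof}
Under~(c), the relation $R_L$ contains that of~\eqref{eq:edge}, up to permuting coordinates and exchanging the variables. So~(a) follows from Theorem~\ref{thm:main}. Clearly~(a) implies~(b).

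Suppose that~(c) fails. If $R_L$ contains all tuples of weight $w$ for some $w\in\{1,2\}$, then it contains no others. It then lies in the relation on $\Z_3$ defined by $r_1+r_2+r_3=w$, which is preserved by $x-y+z$ and has no constant tuple. Otherwise, $R_L$ misses a tuple of each of the weights $1$ and $2$. By symmetry, we may assume that it misses $(0,0,1)$ and one of $(1,1,0)$ and $(0,1,1)$. Accordingly, it lies in the relation on $\{0,1\}$ defined by
\[
r_1\neq r_2\qquad\text{or by}\qquad(r_1\vee r_2)\wedge(\neg r_2\vee\neg r_3)\wedge(r_1\vee\neg r_3)\;.
\]
Both are conjunctions of binary relations, and hence preserved by the majority operation, and neither has a constant tuple. In all cases~(b) fails.
\end{proof}

We close this section by showing that idempotency is essential for the step from arity~$6$ to arity~$4$. The argument is modelled on the analysis of free algebras in~\cite[Section~3]{GJP}.

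\begin{prop}\label{prop:nonidempotent}
There is an algebra which satisfies~\eqref{eq:olsak} but not~\eqref{eq:edge}.
\end{prop}
\begin{proof}
Let $\aF$ be freely generated by $x,y$ in the variety with one operation $o$ defined by~\eqref{eq:olsak}. All three expressions in~\eqref{eq:olsak} have depth~$1$ and contain both variables. Hence the depth of an element of $\aF$, and the set of generators occurring in it, are well defined. The three expressions induce different partitions of the six arguments, so a non-constant $6$-tuple is an instance of at most one of them, in at most one way. Consequently, $o$ takes the same value on two distinct $6$-tuples over $F$ only if they arise from two of the three expressions by substituting the same elements $u,v$ for the variables. Inspecting~\eqref{eq:olsak}, we see that such tuples both have the entry $u$ in some coordinate, and both have the entry $v$ in another.

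Let $S$ be the subuniverse of $\aF^2$ generated by $(x,x),(x,y),(y,x)$. We show by induction on the depth of $c$ that if $(c,c)\in S$, then $y$ does not occur in $c$. If $c$ is a generator, then $(c,c)$ is one of the three generating pairs, and $c=x$. Otherwise, $c=o(c_1,\ldots,c_6)=o(c_1',\ldots,c_6')$ with all $(c_i,c_i')\in S$. Either the two tuples coincide, or $(u,u),(v,v)\in S$ for the elements $u,v$ above. In both cases $(c_i,c_i)\in S$ for all $i$, and the induction hypothesis applies.

Now suppose that a term $e$ satisfies~\eqref{eq:edge}, and let $c\in F$ be the common value of the three expressions. Each argument of $e$ is $y$ in one of them, so $y$ occurs in $c$. On the other hand, $(c,c)=(e(y,y,x,x),e(x,x,x,y))\in S$; a contradiction.
\end{proof}

\section{Discussion}

\subsection{More than two variables}
In Proposition~\ref{prop:branching}, it is not enough to assume that the identity of each labelling is trivial when taken alone. Let $\rH$ have the vertex set $[3]^2$ and the edges $(a,b)\to(b,c)$ with $a\neq c$. Its walks are pairs of interleaved walks in $\rK_3$, so it is primitive. Each of the two projections is a labelling which identifies the ends of some edge. Yet their two identities together imply, by transitivity, a non-trivial loop condition of width~$2$, and so they fail in the algebra of Theorem~\ref{thm:kazda}. We do not know whether this is the only obstruction. That is, if $\rH$ is primitive and no non-trivial loop condition of width~$2$ follows from $L_\rH(\Pi)$ by substitution and transitivity, does every Taylor algebra satisfy $L_\rH(\Pi)$?

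\subsection{Digraphs which are not strongly connected}
For finite algebras, strong connectivity can be relaxed to smoothness~\cite{BKN,BK}. In Theorem~\ref{thm:two} it cannot. Take two directed triangles, and add edges from one vertex of the first to two vertices of the second. This digraph is smooth and has algebraic length~$1$. The term operations of the Taylor algebra $(\mathbb{Q};(x+y)/2)$ are convex combinations with dyadic coefficients. If one of them satisfied the identities of all two-valued labellings, then separating the triangles would show that the two added edges have coefficient~$0$. Separating single vertices would then show that the coefficients are constant on each triangle, and these two constants would add up to $1/3$, which is not dyadic.

Thus finite and infinite Taylor algebras differ even on identities in two variables, and a description of all such identities which hold in every Taylor algebra remains to be found. We have not been able to decide the case of the two-valued labellings of the disjoint union of a directed $2$-cycle and a directed $3$-cycle.

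\end{document}
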